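\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\dot H^{s}}
\newcommand{\D}{\mathcal D}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Short Proof of the Nonlinear Profile Decomposition]{A Short Proof of the Nonlinear Profile Decomposition for Supercritical Generalized KdV Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the nonlinear profile decomposition of Farah and Pigott for the mass-supercritical generalized Korteweg-de Vries equations. The nonlinearity is estimated by H\"older's inequality alone, in a norm in which the linear remainder is small. We also recover their concentration theorem for Type II blow-up.
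\end{abstract}

\maketitle

\section{Introduction}

This note concerns real-valued solutions of the Cauchy problem for the generalized Korteweg-de Vries (gKdV) equation
\begin{equation}\label{gkdv}
\begin{cases}
\partial_t u+\partial_x^3u+\partial_x(u^{k+1})=0, & x,t\in\R,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
with an integer $k>4$. The rescaling $u\mapsto\lambda^{2/k}u(\lambda x,\lambda^3t)$ preserves the equation and the norm of the data in $\Hs(\R)$, where
\[
s=s_k=\frac12-\frac2k\in\Big(0,\frac12\Big).
\]
Well-posedness in this space is due to Kenig, Ponce and Vega \cite{KPV93}. Farah and Pastor \cite{FPa} gave a second proof, built on the norm
\[
\|u\|_{S(I)}=\|u\|_{L^{5k/4}_xL^{5k/2}_I}.
\]

Profile decompositions entered the theory of dispersive equations with the work of Bahouri and G\'erard \cite{BG} and of Merle and Vega \cite{MV}. Keraani \cite{K01,K06} developed them for Schr\"odinger equations, and they underlie the method of Kenig and Merle \cite{KM}. For gKdV with $k=4$, see Killip, Kwon, Shao and Visan \cite{KKSV}. For $k>4$, the decomposition for the Airy group $V(t)=e^{-t\partial_x^3}$ was obtained by Farah and Versieux. We quote the part of their result that sets up the nonlinear problem.

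\begin{theorem}[\cite{FV}]\label{linear}
Let $\{\phi_n\}$ be bounded in $\Hs$. Along a subsequence, there are $\psi^j,R_n^J\in\Hs$ and $(h_n^j,x_n^j,t_n^j)\in(0,\infty)\times\R^2$ such that, for every $J\ge1$,
\begin{equation}\label{sum}
V(t)\phi_n=\sum_{j=1}^J\frac1{(h_n^j)^{2/k}}
\Big[V\Big(\frac{t-t_n^j}{(h_n^j)^3}\Big)\psi^j\Big]\Big(\frac{x-x_n^j}{h_n^j}\Big)+V(t)R_n^J,
\end{equation}
and the following hold:
\begin{gather}
\lim_{J\to\infty}\limsup_{n\to\infty}\|V(t)R_n^J\|_{S(\R)}=0,\label{small}\\
\lim_{n\to\infty}\Big(\frac{h_n^i}{h_n^j}+\frac{h_n^j}{h_n^i}+\frac{|t_n^i-t_n^j|}{(h_n^i)^3}+\frac{|x_n^i-x_n^j|}{h_n^i}\Big)=\infty\quad\text{for } i\ne j,\label{orth}\\
\lim_{n\to\infty}\Big(\|\phi_n\|_{\Hs}^2-\sum_{j=1}^J\|\psi^j\|_{\Hs}^2-\|R_n^J\|_{\Hs}^2\Big)=0\quad\text{for } J\ge1.\label{pyth}
\end{gather}
\end{theorem}

Put $\tau_n^j=-t_n^j/(h_n^j)^3$. By a diagonal extraction, we always assume that $\tau_n^j\to\tau^j\in[-\infty,\infty]$ for each $j$.

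\begin{definition}\label{profile}
The nonlinear profile $U^j$ is the maximal solution of the gKdV equation which is defined for $t$ near $\tau^j$ and satisfies
\[
\lim_{n\to\infty}\|U^j(\tau_n^j)-V(\tau_n^j)\psi^j\|_{\Hs}=0 .
\]
Its rescalings are the solutions
\[
U_n^j(x,t)=\frac1{(h_n^j)^{2/k}}\,U^j\Big(\frac{x-x_n^j}{h_n^j},\frac{t-t_n^j}{(h_n^j)^3}\Big).
\]
\end{definition}

These solutions are supplied by the local theory and the wave operators of \cite{FPa}. We agree that a norm of a solution over a time interval equals $+\infty$ if the solution does not exist on all of that interval. Our purpose is to give a short proof of the following theorem of Farah and Pigott \cite[Theorem 1.3]{FPi}.

\begin{theorem}[Nonlinear Profile Decomposition]\label{main}
In the setting of Theorem \ref{linear}, let $u_n$ be the maximal solution of \eqref{gkdv} with data $\phi_n$, and let $I_n$ be arbitrary intervals containing $0$. Then the following conditions are equivalent:
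\begin{itemize}
\item[$(i)$] $\displaystyle\limsup_{n\to\infty}\big(\|D_x^sU_n^j\|_{L^5_xL^{10}_{I_n}}+\|U_n^j\|_{S(I_n)}\big)<\infty$ for every $j\ge1$;
\item[$(ii)$] $\displaystyle\limsup_{n\to\infty}\big(\|D_x^su_n\|_{L^5_xL^{10}_{I_n}}+\|u_n\|_{S(I_n)}\big)<\infty$.
\end{itemize}
Neither condition changes if the $L^5_xL^{10}_{I_n}$ term is omitted. When they hold, the error $r_n^J$ in
\begin{equation}\label{decomp}
u_n=\sum_{j=1}^JU_n^j+V(t)R_n^J+r_n^J
\end{equation}
satisfies
\begin{equation}\label{error}
\lim_{J\to\infty}\limsup_{n\to\infty}\big(\|r_n^J\|_{L^\infty_{I_n}\Hs}+\|D_x^sr_n^J\|_{L^5_xL^{10}_{I_n}}+\|r_n^J\|_{S(I_n)}\big)=0 .
\end{equation}
\end{theorem}

In \cite{FPi} the two conditions are written with limits. We use upper limits, so that no convergence has to be assumed.

The proof in \cite{FPi} measures the nonlinearity by $\|D_x^s(u^{k+1})\|_{L^1_xL^2_t}$, as does the later $H^1$ perturbation theory of Farah, Linares, Pastor and Visciglia \cite{FLPV}. This choice has two costs. Products must be estimated by fractional Leibniz and chain rules in mixed norms. Also, the iteration involves $\|D_x^su\|_{L^5_xL^{10}_t}$, a norm in which $V(t)R_n^J$ need not be small. The interaction of the remainder with the profiles therefore needs its own argument, which in \cite{FPi} uses localization, repeated interpolation and a separate treatment of $k=5$.

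Our proof rests on three observations.
\begin{enumerate}
\item Local smoothing controls a whole derivative of $u$. Hence $u^ku_x$ can be placed in a dual Strichartz space at the $\Hs$ level by H\"older's inequality, and no fractional derivative ever falls on a product.
\item Since $s>0$, the exponents for $u$ and for $u_x$ can both be moved off the sharp admissible line. In the resulting norm the remainder is small, so its interaction with the profiles never has to be examined.
\item The bound on $\sum_{j\le J}U_n^j$, uniform in $J$, can be read from Duhamel's formula. It requires no decoupling of space-time norms.
\end{enumerate}

The remaining ideas are borrowed. The perturbative scheme and the decoupling of distinct profiles go back to \cite{BG,K01}, and the device of shortening $I_n$ to prove the converse is Keraani's \cite{K06}. Perturbing in norms where the remainder is small is customary for mass-supercritical Schr\"odinger equations; see Holmer and Roudenko \cite{HR}. Our H\"older estimate is a deformation of the bound
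\[
\|u^4u_x\|_{L^{5/4}_xL^{10/9}_t}\le\|u\|^4_{L^5_xL^{10}_t}\|u_x\|_{L^\infty_xL^2_t}
\]
in the spaces of \cite{KPV93}, where fractional time derivatives are also used. Masaki and Segata \cite{MS} combined families of mixed norms with the Christ-Kiselev lemma in their study of gKdV in Fourier-Lebesgue spaces.

For completeness we also derive the application given in \cite{FPi}.

\begin{definition}
Let $\delta_0$ be the supremum of those $\delta>0$ for which all data with $\|u_0\|_{\Hs}<\delta$ produce global solutions with finite $S(\R)$ norm.
\end{definition}

\begin{theorem}\label{conc}
Let $u$ be a solution of \eqref{gkdv} that blows up at a time $T^*\in(0,\infty)$, with $\limsup_{t\uparrow T^*}\|u(t)\|_{\Hs}<\sqrt2\,\delta_0$. If $\lambda(t)>0$ and $(T^*-t)^{1/3}/\lambda(t)\to0$ as $t\uparrow T^*$, then there are points $x(t)$ such that
\[
\liminf_{t\uparrow T^*}\int_{|x-x(t)|\le\lambda(t)}|D_x^su(x,t)|^2\,dx\ge\delta_0^2 .
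\]
\end{theorem}

This contains \cite[Theorem 1.5]{FPi}, where $\|u(t)\|_{\Hs}\le(3\sqrt2/4)\delta_0$ is assumed. Its deduction from Theorem \ref{main} follows \cite{K06,FPi}.

\subsection{Organization}
Section \ref{sec:not} fixes notation. Section \ref{sec:loc} introduces our spaces and develops the local theory in them. Theorems \ref{main} and \ref{conc} are proved in Sections \ref{sec:main} and \ref{sec:conc}, respectively.

\section{Notation}\label{sec:not}

The constants $C$, and those implicit in $\lesssim$, depend only on $k$ and on the Lebesgue exponents involved. The operators $D_x^\sigma$ and $D_t^\sigma$ are $(-\partial_x^2)^{\sigma/2}$ and $(-\partial_t^2)^{\sigma/2}$. For an interval $I$ we write $\|f\|_{L^p_xL^q_I}=\big\|\|f(x,\cdot)\|_{L^q(I)}\big\|_{L^p(\R)}$, and we write $L^p_xL^q_t$ when $I=\R$. We set
\[
F(u)=\partial_x(u^{k+1})=(k+1)u^ku_x,\qquad \D G(t)=\int_0^tV(t-t')G(t')\,dt' .
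\]

Let $1\le p,q<\infty$ and $f\in L^p_xL^q_I$. By dominated convergence, the norm of $f$ over a subinterval is a continuous function of its endpoints. If $I_l\subset I$ are disjoint intervals and $\gamma=\max(p,q)$, then Minkowski's inequality and $\ell^q\subset\ell^\gamma$ give
\begin{equation}\label{divide}
\sum_l\|f\|_{L^p_xL^q_{I_l}}^\gamma\le\|f\|_{L^p_xL^q_I}^\gamma .
\end{equation}
So if $\|f\|_{L^p_xL^q_I}\le M$ and $\eta>0$, then $I$ can be cut into at most $1+(M/\eta)^\gamma$ intervals on each of which $f$ has norm at most $\eta$. We use such partitions together with the following implication for real numbers, which is proved by induction:
\begin{equation}\label{gronwall}
b_l\le a+\tfrac12(b_1+\dots+b_l)\ \text{ for } 1\le l\le L
\quad\Longrightarrow\quad b_l\le2^la\ \text{ for } 1\le l\le L .
\end{equation}

\section{The Local Well-Posedness Theory Revisited}\label{sec:loc}

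Besides Sobolev embedding and the $L^q$ boundedness of the Hilbert transform, we use three standard linear results.
\begin{itemize}
\item[(a)] \emph{Smoothing estimate} \cite[Proposition 2.1]{KPV00}. If $2<p,q<\infty$ and $\frac2p+\frac1q=\frac12$, then
\[
\|D_x^{2/q-1/p}V(t)g\|_{L^p_xL^q_t}\lesssim\|g\|_{L^2}.
\]
\item[(b)] \emph{Gagliardo-Nirenberg inequality on $\R$} \cite[Theorem 2.44]{BCD}. If $1<q_0,q_1<\infty$, $\beta\ge0$, $0<\theta<1$ and $\frac1q=\frac\theta{q_0}+\frac{1-\theta}{q_1}$, then
\[
\|D^{(1-\theta)\beta}g\|_{L^q}\lesssim\|g\|_{L^{q_0}}^\theta\|D^\beta g\|_{L^{q_1}}^{1-\theta}.
\]
\item[(c)] \emph{Christ-Kiselev lemma} \cite{CK}, in the form of \cite[Lemma 2]{MR}. Let $\mathcal K(t,t')$ be linear operators acting in $x$, and let $\max(p_2,q_2)<\min(p_1,q_1)$, with all exponents in $(1,\infty)$. If $G\mapsto\int_\R\mathcal K(t,t')G(t')\,dt'$ is bounded from $L^{p_2}_xL^{q_2}_t$ to $L^{p_1}_xL^{q_1}_t$, then so is $G\mapsto\int_0^t\mathcal K(t,t')G(t')\,dt'$.
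\end{itemize}

Call $(p,q)$ \emph{admissible} if $2<p,q<\infty$ and $\frac2p+\frac1q\le\frac12$, and \emph{strictly admissible} if the last inequality is strict. Put
\[
\sigma(p,q)=\frac1p+\frac3q-\frac2k .
\]

\begin{lemma}\label{free}
Let $(p,q)$ be admissible, $\sigma=\sigma(p,q)$, $f\in\Hs$ and $w=V(t)f$. Then
\begin{equation}\label{str}
\|D_x^\sigma w\|_{L^p_xL^q_t}\lesssim\|f\|_{\Hs}.
\end{equation}
If $(p,q)$ is strictly admissible and $\sigma\ge0$, then for some $\theta=\theta(k,p,q)\in(0,1)$,
\begin{equation}\label{interp}
\|D_x^\sigma w\|_{L^p_xL^q_t}\lesssim\|w\|_{S(\R)}^\theta\|f\|_{\Hs}^{1-\theta}.
\end{equation}
When $\sigma=1$, both estimates hold with $\partial_x$ in place of $D_x$.
\end{lemma}

\begin{proof}
By density, take $\widehat f\in C_c^\infty(\R\setminus\{0\})$. Since $w$ is a superposition of the waves $e^{i(x\xi+t\xi^3)}$, we have $D_x^\alpha w=D_t^{\alpha/3}w$ for all $\alpha$. For the same reason, $\partial_xw$ is, up to sign, the Hilbert transform in $t$ of $D_xw$. This accounts for the last assertion.

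If $\frac2p+\frac1q=\frac12$, then $\sigma-s=\frac2q-\frac1p$ and \eqref{str} is (a). Otherwise define $\tilde q\in(2,q)$ by $\frac2p+\frac1{\tilde q}=\frac12$. For fixed $x$, Sobolev embedding from $L^{\tilde q}_t$ into $L^q_t$ costs $\frac1{\tilde q}-\frac1q$ derivatives in $t$, that is, $\sigma(p,\tilde q)-\sigma$ derivatives in $x$. So \eqref{str} follows from the case $(p,\tilde q)$.

For \eqref{interp}, define $(p_1,q_1)$ by
\[
\Big(\frac1p,\frac1q\Big)=\theta\Big(\frac4{5k},\frac2{5k}\Big)+(1-\theta)\Big(\frac1{p_1},\frac1{q_1}\Big).
\]
Strict admissibility is an open condition, so $(p_1,q_1)$ is admissible for small $\theta>0$. Since $\sigma(\frac{5k}4,\frac{5k}2)=0$, the number $\sigma_1=\sigma(p_1,q_1)$ satisfies $\sigma=(1-\theta)\sigma_1$. Applying (b) in $t$ and then H\"older's inequality in $x$, we get
\[
\|D_x^\sigma w\|_{L^p_xL^q_t}\lesssim\|w\|_{S(\R)}^\theta\|D_x^{\sigma_1}w\|_{L^{p_1}_xL^{q_1}_t}^{1-\theta}.
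\]
The last factor is controlled by \eqref{str}.
\end{proof}

For $\kappa\in\{0,s/4\}$, let $A_\kappa$, $B_\kappa$ and $N$ be the spaces $L^p_xL^q_t$ specified in the table below, where $N^*$ is the dual of $N$. We write $A_\kappa(I)$, and so on, when time is restricted to $I$. Note that $A_0=S$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cc|cc}
 & 1/p & 1/q & 2/p+1/q & \sigma(p,q)\\ \hline
A_\kappa & \frac{4+3\kappa}{5k} & \frac{2-\kappa}{5k} & \frac{2+\kappa}{k} & 0\\
B_\kappa & \frac{s-3\kappa}{5} & \frac{5-4s+2\kappa}{10} & \frac12-\kappa & 1\\
L^5_xL^{10}_t & \frac15 & \frac1{10} & \frac12 & s\\
N^* & \frac{1-s}{5} & \frac{1+4s}{10} & \frac12 & 2s\\ \hline
N & \frac{4+s}{5} & \frac{9-4s}{10} & &
\end{array}
\]
The first four rows are admissible, and both exponents of $N$ lie in $(1,2)$. The exponents of $A:=A_{s/4}$ and $B:=B_{s/4}$ are strictly admissible. By the first two columns, H\"older's inequality gives
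\begin{equation}\label{holder}
\|f_1\cdots f_k\,g\|_{N}\le\|f_1\|_{A_\kappa}\cdots\|f_k\|_{A_\kappa}\|g\|_{B_\kappa}.
\end{equation}
We iterate in the Banach space $Y(I)$ and record conclusions in $X(I)$, where
\begin{align*}
\|u\|_{Y(I)}&=\|u\|_{A(I)}+\|u_x\|_{B(I)},\\
\|u\|_{X(I)}&=\|u\|_{L^\infty_I\Hs}+\|D_x^su\|_{L^5_xL^{10}_I}+\|u\|_{S(I)}+\|u_x\|_{B_0(I)}+\|u\|_{Y(I)} .
\end{align*}
These norms are invariant under translations and under the scaling of \eqref{gkdv}. The two values of $\kappa$ in \eqref{holder} yield
\begin{align}
\|F(u)\|_{N(I)}&\lesssim\|u\|_{S(I)}^k\|u_x\|_{B_0(I)},\label{F0}\\
\|F(u)-F(v)\|_{N(I)}&\lesssim\big(\|u\|_{Y(I)}+\|v\|_{Y(I)}\big)^k\|u-v\|_{Y(I)}.\label{F1}
\end{align}

\begin{lemma}\label{duhamel}
Let $0\in I$, $f\in\Hs$ and $G\in N(I)$. Then $\D G\in C(\overline I;\Hs)$ and
\[
\|V(t)f+\D G\|_{X(I)}\lesssim\|f\|_{\Hs}+\|G\|_{N(I)} .
\]
\end{lemma}

\begin{proof}
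The bound on $V(t)f$ follows from \eqref{str} and the table. So does the bound $\|D_x^{2s}V(t)f\|_{N^*}\lesssim\|f\|_{\Hs}$, whose dual form is
\[
\Big\|\int_{I'}V(-t')G(t')\,dt'\Big\|_{\Hs}\lesssim\|G\|_{N(I')}\quad\text{for every interval } I'.
\]
This gives the continuity of $\D G$ and its bound in $L^\infty_I\Hs$. Combined with the bound for free solutions, it also shows that $G\mapsto\int_\R V(t-t')G(t')\,dt'$ maps $N$ boundedly into $X(\R)$. The exponents of $N$ are below $2$ and admissible exponents are above $2$, so (c) gives the remaining bounds on $\D G$.
\end{proof}

A \emph{solution} on an interval $I\ni0$ is a function $u\in C(I;\Hs)$ that lies in $X(I')$ for all compact intervals $I'\subset I$ and satisfies $u=V(t)u_0-\D F(u)$. Other initial times are handled by translation. By Lemma \ref{duhamel} and \eqref{F1}, every solution obeys
\begin{equation}\label{YtoX}
\|u\|_{X(I)}\lesssim\|u_0\|_{\Hs}+\|u\|_{Y(I)}^{k+1}.
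\end{equation}

\begin{proposition}\label{lwp}
Each $u_0\in\Hs$ has a unique maximal solution $u$, defined on an open interval called its lifespan. There is $\eta_0=\eta_0(k)>0$ such that the following hold for every interval $I\ni0$.
\begin{itemize}
\item[$(i)$] If $\|V(t)u_0\|_{Y(I)}\le\eta_0$, then $u$ exists on $I$ and $\|u\|_{Y(I)}\le2\|V(t)u_0\|_{Y(I)}$.
\item[$(ii)$] If $\|u\|_{S(I)}\le M<\infty$, then $\|u\|_{X(I)}\le C(M)\|u_0\|_{\Hs}$.
\item[$(iii)$] If $T$ is a finite endpoint of the lifespan, then the $S$ and $Y$ norms of $u$ over the open interval between $0$ and $T$ are infinite.
\end{itemize}
\end{proposition}

\begin{proof}
Under the hypothesis of $(i)$, Lemma \ref{duhamel} and \eqref{F1} show that the map $u\mapsto V(t)u_0-\D F(u)$ is a contraction of the closed ball of radius $2\|V(t)u_0\|_{Y(I)}$ in $Y(I)$, and that its fixed point is a solution. This hypothesis holds whenever $I$ is short enough. Two solutions that agree at one time have small $Y$ norms near that time, so by \eqref{F1} they agree near it. This yields the maximal solution and $(i)$.

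For $(ii)$ it is enough to treat $I=[0,T]$, negative times being similar. Given $\eta>0$, use \eqref{divide} to choose $0=T_0<\dots<T_L=T$, with $L\le C(M,\eta)$, such that $\|u\|_{S([T_{l-1},T_l])}\le\eta$. By Lemma \ref{duhamel} and \eqref{F0}, the finite numbers $b_l=\|u_x\|_{B_0([0,T_l])}$ satisfy
\[
b_l\le C\|u_0\|_{\Hs}+C\eta^k(b_1+\dots+b_l).
\]
Fix $\eta$ with $C\eta^k\le\frac12$. Then \eqref{gronwall} and \eqref{F0} give $\|F(u)\|_{N(I)}\le C(M)\|u_0\|_{\Hs}$, and Lemma \ref{duhamel} gives $(ii)$.

For $(iii)$, say $T>0$. If either norm were finite, then $u\in Y([0,T))$ by $(ii)$, and so $F(u)\in N([0,T))$. The solution would extend to $[0,T]$ by Lemma \ref{duhamel}, and beyond $T$ by $(i)$.
\end{proof}

\begin{remark}
These are the solutions considered in \cite{FPa,FPi}. Indeed, $X(I)$ is contained in the uniqueness class of \cite[Theorem 1.3]{FPa}, and by $(iii)$ no solution in that class has a longer lifespan. Likewise, $(ii)$ shows that our $\delta_0$ is that of \cite{FPi}.
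\end{remark}

\section{Nonlinear Profile Decomposition}\label{sec:main}

We need two lemmas, whose proofs are given at the end of the section.

\begin{lemma}[Stability]\label{stab}
For each $M>0$ there are $\varepsilon_0,C_0>0$ with the following property. Suppose that $0\in I$, $u_0\in\Hs$, $\|v\|_{Y(I)}\le M$ and
\[
\varepsilon:=\|v-V(t)u_0+\D F(v)\|_{Y(I)}\le\varepsilon_0 .
\]
Then the solution $u$ with data $u_0$ exists on $I$, and $\|u-v\|_{Y(I)}\le C_0\varepsilon$.
\end{lemma}

On each space $L^p_xL^q_t$, let $\Gamma_n^j$ denote the isometry
\[
\Gamma_n^jf(x,t)=(h_n^j)^{-\frac1p-\frac3q}f\Big(\frac{x-x_n^j}{h_n^j},\frac{t-t_n^j}{(h_n^j)^3}\Big).
\]
By the last column of the table, $U_n^j=\Gamma_n^jU^j$ with the normalization of $A$ or $S$, and $\partial_xU_n^j=\Gamma_n^j\partial_xU^j$ with that of $B$.

\begin{lemma}[Decoupling]\label{dec}
Let $f\in L^{p_1}_xL^{q_1}_t$ and $g\in L^{p_2}_xL^{q_2}_t$, and let $\frac1p=\frac1{p_1}+\frac1{p_2}$ and $\frac1q=\frac1{q_1}+\frac1{q_2}$, with all exponents in $[1,\infty)$. If $i\ne j$, then
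\[
\lim_{n\to\infty}\|(\Gamma_n^if)(\Gamma_n^jg)\|_{L^p_xL^q_t}=0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Lambda=\limsup_n\|\phi_n\|_{\Hs}$. By \eqref{pyth},
\begin{equation}\label{bessel}
\sum_{j\ge1}\|\psi^j\|_{\Hs}^2\le\Lambda^2,\qquad\limsup_{n\to\infty}\|R_n^J\|_{\Hs}\le\Lambda .
\end{equation}
The exponents of $A$ and $B$ are strictly admissible, so \eqref{small} and \eqref{interp} give
\begin{equation}\label{Ysmall}
\omega_J:=\limsup_{n\to\infty}\|V(t)R_n^J\|_{Y(\R)}\longrightarrow0\quad\text{as } J\to\infty .
\end{equation}

We record two properties of the profiles. First, $\|U^j(\tau_n^j)\|_{\Hs}\to\|\psi^j\|_{\Hs}$. Hence \eqref{bessel}, Proposition \ref{lwp}$(i)$ and \eqref{YtoX} provide $J_0$ such that
\begin{equation}\label{tail}
\|U^j\|_{X(\R)}\lesssim\|\psi^j\|_{\Hs}\quad\text{for } j>J_0 .
\end{equation}
Second, each $U^j$ has finite $S$ norm on an interval $O^j$ which is a neighborhood of $\tau^j$ (a half-line if $\tau^j=\pm\infty$). This is clear when $\tau^j$ is finite. If, say, $\tau^j=+\infty$, it follows from Proposition \ref{lwp}$(i)$ and \eqref{YtoX}, because
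\[
\|V(t-\tau_n^j)U^j(\tau_n^j)\|_{Y([\tau_n^j,\infty))}\le\|V(t)\psi^j\|_{Y([\tau_n^j,\infty))}+o(1)\longrightarrow0 .
\]

Let $(i')$ and $(ii')$ be conditions $(i)$ and $(ii)$ of the theorem with only the $S$ norms retained. Since $(i)\Rightarrow(i')$ and $(ii)\Rightarrow(ii')$, the next two steps prove the theorem.

\smallskip
\noindent\textbf{Step 1.} \emph{Condition $(i')$ implies $(i)$, $(ii)$ and \eqref{error}.}

The interval $I_n^j=(I_n-t_n^j)/(h_n^j)^3$ contains $\tau_n^j$, and $\|U^j\|_{S(I_n^j)}=\|U_n^j\|_{S(I_n)}$. Choose $n_0$ so that, for $j\le J_0$ and $n\ge n_0$, these norms are bounded and $\tau_n^j\in O^j$. Set
\[
K^j=O^j\cup\bigcup_{n\ge n_0}I_n^j\quad\text{for } j\le J_0,\qquad K^j=\R\quad\text{for } j>J_0 .
\]
For $j\le J_0$, the set $K^j$ is an interval, and each of its compact subintervals is covered by $O^j$ and two of the $I_n^j$. Thus $\|U^j\|_{S(K^j)}<\infty$. By Proposition \ref{lwp}$(ii)$ and \eqref{tail}, we have $U^j\in X(K^j)$ for every $j$. In particular $(i)$ holds.

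For the rest of this step, $n\ge n_0$ and time is restricted to $I_n$. Put
\[
v_n^J=\sum_{j=1}^JU_n^j,\qquad E_n^J=F(v_n^J)-\sum_{j=1}^JF(U_n^j).
\]
For fixed $J$, the function $E_n^J$ is a fixed linear combination of products
\[
U_n^{j_1}\cdots U_n^{j_k}\,\partial_xU_n^{j}\quad\text{with } j_l\ne j\text{ for some } l .
\]
Apply Lemma \ref{dec} to $1_{K^{j_l}}(t)U^{j_l}\in A$ and $1_{K^j}(t)\partial_xU^j\in B$, and estimate the other $k-1$ factors in $A$, as in \eqref{holder}. This gives
\begin{equation}\label{cross}
\lim_{n\to\infty}\|E_n^J\|_{N(I_n)}=0 .
\end{equation}

By \eqref{sum} at $t=0$ and Definition \ref{profile}, we have $v_n^J(0)=\phi_n-R_n^J+\rho_n^J$, where $\|\rho_n^J\|_{\Hs}\to0$ as $n\to\infty$. Adding the integral equations of the $U_n^j$, we obtain
\begin{equation}\label{v}
v_n^J=V(t)(\phi_n-R_n^J+\rho_n^J)-\sum_{j=1}^J\D F(U_n^j).
\end{equation}
By Lemma \ref{duhamel}, \eqref{F1}, \eqref{bessel} and \eqref{tail}, it follows that
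\[
\limsup_{n\to\infty}\|v_n^J\|_{Y(I_n)}\le C\Lambda+C\sum_{j\ge1}\|U^j\|_{Y(K^j)}^{k+1}<M
\]
for some finite $M$ independent of $J$. We may also write \eqref{v} as
\begin{equation}\label{defect}
v_n^J-V(t)\phi_n+\D F(v_n^J)=-V(t)R_n^J+V(t)\rho_n^J+\D E_n^J .
\end{equation}
By \eqref{cross}, the $Y(I_n)$ norm of the right side is at most $\omega_J+o(1)$ as $n\to\infty$.

Take $\varepsilon_0,C_0$ from Lemma \ref{stab} for this $M$. By \eqref{Ysmall}, we have $\omega_J<\varepsilon_0$ for all large $J$. For each such $J$, the lemma shows that $u_n$ exists on $I_n$ for large $n$ and that
\begin{equation}\label{close}
\limsup_{n\to\infty}\|u_n-v_n^J\|_{Y(I_n)}\le C_0\,\omega_J .
\end{equation}
Hence $\limsup_n\|u_n\|_{Y(I_n)}<\infty$, and \eqref{YtoX} gives $(ii)$. Finally, subtracting \eqref{defect} from the integral equation for $u_n$, we find
\[
r_n^J=-V(t)\rho_n^J-\D\big(F(u_n)-F(v_n^J)+E_n^J\big).
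\]
Lemma \ref{duhamel}, \eqref{F1}, \eqref{cross} and \eqref{close} now yield $\limsup_n\|r_n^J\|_{X(I_n)}\le C(M)\,\omega_J$ for all large $J$. This proves \eqref{error}.

\smallskip
\noindent\textbf{Step 2.} \emph{Condition $(ii')$ implies $(i')$.}

Let $m=\limsup_n\|u_n\|_{S(I_n)}<\infty$, and suppose that $(i')$ fails. By \eqref{tail}, we may pass to a subsequence along which $\max_{j\le J_0}\|U_n^j\|_{S(I_n)}>m+1$ and $0$ lies in the lifespans of $U_n^1,\dots,U_n^{J_0}$. The function
\[
T\longmapsto\max_{j\le J_0}\|U_n^j\|_{S(I_n\cap[-T,T])}
\]
vanishes at $0$, and by Proposition \ref{lwp}$(iii)$ it is continuous from $[0,\infty]$ to $[0,\infty]$. So there are intervals $I_n'$, with $0\in I_n'\subset I_n$, on which the maximum equals $m+1$. Along a further subsequence it is attained at a fixed index $i$.

Condition $(i')$ holds on $I_n'$, so Step 1 applies there. For $J\ge J_0$, Lemma \ref{dec} gives $\|U_n^i(v_n^J-U_n^i)\|_{L^{5k/8}_xL^{5k/4}_{I_n'}}\to0$. Therefore
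\[
(m+1)^2=\|(U_n^i)^2\|_{L^{5k/8}_xL^{5k/4}_{I_n'}}\le(m+1)\|v_n^J\|_{S(I_n')}+o(1).
\]
In view of \eqref{decomp}, this implies
\[
m+1\le m+\limsup_{n\to\infty}\|V(t)R_n^J+r_n^J\|_{S(I_n')} .
\]
The last term tends to $0$ as $J\to\infty$, by \eqref{small} and by \eqref{error} on $I_n'$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stab}]
We treat positive times, negative times being similar. Let $\eta=\eta(k)>0$ be small. Suppose that $T>0$ lies in $I$ and in the lifespan of $u$, and that $\|u-v\|_{Y([0,T])}\le\eta$. Applying \eqref{divide} to $v$ and to $v_x$, cut $[0,T]$ into at most $L=L(M)$ intervals $[T_{l-1},T_l]$ on which $v$ has $Y$ norm at most $\eta$. On each of them $u$ has $Y$ norm at most $2\eta$. We have
\[
u-v=-\big(v-V(t)u_0+\D F(v)\big)-\D\big(F(u)-F(v)\big).
\]
So, by Lemma \ref{duhamel} and \eqref{F1}, the numbers $b_l=\|u-v\|_{Y([0,T_l])}$ satisfy
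\[
b_l\le\varepsilon+C(3\eta)^k(b_1+\dots+b_l).
\]
Choose $\eta$ with $C(3\eta)^k\le\frac12$, and set $\varepsilon_0=2^{-L-1}\eta$. Then \eqref{gronwall} improves our assumption to
\[
\|u-v\|_{Y([0,T])}\le2^L\varepsilon\le\eta/2 .
\]
By continuity in $T$, this bound holds for every $T>0$ that lies in $I$ and in the lifespan. By Proposition \ref{lwp}$(iii)$, the right endpoint of the lifespan cannot belong to $I$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dec}]
By H\"older's inequality and density, we may assume that $f$ and $g$ are bounded and compactly supported, and hence that both are the indicator function of a square $[-a,a]^2$. Then $\Gamma_n^if$ and $\Gamma_n^jg$ are multiples of indicator functions of rectangles, and only those $n$ for which the rectangles meet need be considered. For such $n$,
\[
|x_n^i-x_n^j|\le a(h_n^i+h_n^j),\qquad|t_n^i-t_n^j|\le a\big((h_n^i)^3+(h_n^j)^3\big),
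\]
so \eqref{orth} forces $\mu_n=\min(h_n^i/h_n^j,h_n^j/h_n^i)\to0$ along them. Integrating over the smaller rectangle, we bound the norm of the product by $C(a)\mu_n^{1/p_2+3/q_2}$ if $h_n^i\le h_n^j$, and by $C(a)\mu_n^{1/p_1+3/q_1}$ otherwise.
\end{proof}

\section{Concentration}\label{sec:conc}

\begin{proof}[Proof of Theorem \ref{conc}]
Choose $x(t)$ so that the integral in the statement is within $T^*-t$ of its supremum over all centers. It then suffices to show that every sequence $0\le T_n\uparrow T^*$ has a subsequence along which, for suitable points $x_n$,
\begin{equation}\label{goal}
\liminf_{n\to\infty}\int_{|x-x_n|\le\lambda(T_n)}|D_x^su(x,T_n)|^2\,dx\ge\delta_0^2 .
\end{equation}

Apply Theorem \ref{linear} to $\phi_n=u(T_n)$, so that $u_n(t)=u(T_n+t)$. Put $I_n^+=[0,T^*-T_n)$ and $I_n^-=[-T_n,0]$. By Proposition \ref{lwp}$(iii)$, we have $\|u_n\|_{S(I_n^+)}=\infty$ and $\|u_n\|_{S(I_n^-)}\to\infty$.

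If $\|\psi^j\|_{\Hs}<\delta_0$, then $U^j\in S(\R)$. By \eqref{bessel}, at most one index $i$ has $\|\psi^i\|_{\Hs}\ge\delta_0$. Theorem \ref{main}, applied along arbitrary subsequences, shows that this index exists and that $\|U_n^i\|_{S(I_n^\pm)}\to\infty$ for both signs. We drop the superscript $i$ from the parameters. For large $n$, neither of the intervals
\[
\big[\tau_n,\tau_n+(T^*-T_n)/h_n^3\big),\qquad\big[\tau_n-T_n/h_n^3,\tau_n\big]
\]
can lie in the neighborhood $O^i$ of $\tau$ on which $U^i$ has finite $S$ norm. Hence $\tau$ is finite and $\liminf_n(T^*-T_n)/h_n^3>0$. In particular, $\lambda(T_n)/h_n\to\infty$.

Along a subsequence, $f_n=h_n^{2/k}\phi_n(x_n+h_n\,\cdot)$ has a weak limit $f$ in $\Hs$. For $J\ge i$, applying $(\Gamma_n^i)^{-1}$ on $S(\R)$ to \eqref{sum} gives
\[
V(t-\tau_n)f_n-V(t)\psi^i=\sum_{j\le J,\ j\ne i}(\Gamma_n^i)^{-1}\Gamma_n^jV(t)\psi^j+(\Gamma_n^i)^{-1}V(t)R_n^J .
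\]
The left side converges weakly in $S(\R)$ to $V(t-\tau)f-V(t)\psi^i$. Each term of the sum converges weakly to $0$, because its pairing with $g\in S(\R)^*$ is the integral of $(\Gamma_n^jV(t)\psi^j)(\Gamma_n^ig)$, to which Lemma \ref{dec} applies with $p=q=1$. Thus
\[
\|V(t-\tau)f-V(t)\psi^i\|_{S(\R)}\le\limsup_{n\to\infty}\|V(t)R_n^J\|_{S(\R)} .
\]
Letting $J\to\infty$, we find $f=V(\tau)\psi^i$, and so $\|f\|_{\Hs}\ge\delta_0$.

The integral in \eqref{goal} is the squared $L^2$ norm of $1_{\{|x|\le\lambda(T_n)/h_n\}}D_x^sf_n$. These functions converge weakly to $D_x^sf$, so \eqref{goal} follows from the weak lower semicontinuity of the norm.
\end{proof}

\end{document}
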